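\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{tm}{Theorem}[subsection]
\newtheorem{lm}[tm]{Lemma}
\newtheorem{pr}[tm]{Proposition}
\newtheorem{rmk}[tm]{Remark}
\newtheorem{cor}[tm]{Corollary}
\newtheorem{defi}[tm]{Definition}
\newcommand{\rat}{\mathbb{Q}}
\newcommand{\comp}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tw}[1]{\langle #1\rangle}
\newcommand{\B}{\mathcal{B}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\IM}{\mathit{IM}}
\newcommand{\CH}{\mathit{CH}}
\newcommand{\pf}{\noindent{\em Proof.} }
\newcommand{\fine}{\hspace*{\fill}$\Box$\medskip}

\title{The Chow motive of nearly semismall maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f:X\to Y$ be a projective map from a nonsingular $n$-dimensional variety over a perfect field. We lift to a relative Chow motive every summand of the Decomposition Theorem whose perverse degree is within one of the bound given by the defect of semismallness over its support. The lift is the intermediate extension of a twisted Artin motive or of a twisted $h^1$ of an abelian variety. The motivic decomposition conjecture of Corti and Hanamura follows for all maps with fibers of dimension at most two, and more generally whenever $\dim X\times_YX\le n+2$ and the components of dimension $n+2$ dominate $Y$. For semismall maps this gives the explicit formula of de Cataldo and Migliorini with no hypothesis on the strata. In characteristic zero we also prove the conjecture for resolutions of klt singularities with fibers of dimension at most three. In particular, every klt fourfold has an intersection motive.
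\end{abstract}

\tableofcontents

\section{Introduction}

Corti and Hanamura \cite{ch} predicted that the Decomposition Theorem of Beilinson, Bernstein, Deligne and Gabber \cite{bbd} is induced by algebraic cycles, and deduced this from conjectures of Grothendieck and Murre. Let $f:X\to Y$ be a proper surjective map of irreducible varieties over a perfect field. Assume that $X$ has dimension $n$ and is nonsingular, or is the quotient of a nonsingular variety by a finite group. Over the algebraic closure one has
\begin{equation}\label{dt}
Rf_*\overline{\rat}_\ell[n]\simeq\bigoplus_{j,Z}P_{j,Z}[-j],
\end{equation}
where $P_{j,Z}$ is a semisimple perverse sheaf with strict support the irreducible closed subset $Z\subseteq Y$. The left side comes from the relative Chow motive $h(X/Y)$, whose endomorphisms are the rational cycle classes in $\CH_n(X\times_YX)$. A {\em motivic decomposition} of $f$ is a decomposition $h(X/Y)=\bigoplus M_{j,Z}$ whose projectors act on perverse cohomology as the projections onto the $P_{j,Z}$. The conjecture is that one always exists.

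De Cataldo and Migliorini \cite{dcm} proved this for semismall maps, that is, when $\dim X\times_YX=n$. Their main theorem (\cite{dcm}, Theorem 1.0.1 and \S4) identifies the summands with the motives of compactified coverings of the relevant strata. It assumes that these compactifications can be chosen to be quotient varieties which are small over the closures of the strata.

Most later results concern fibers of a prescribed kind: conics \cite{ns}, Tate fibers \cite{cdn}, fibers of abelian type \cite{w2}, compactified Jacobians \cite{msy}. Without such a hypothesis, the best result known to us is that of M\"uller-Stach and Saito \cite{ms}. They treat nonconstant maps of complex threefolds and flat complex families of curves. For the intersection motive of a threefold see also \cite{dcm3} and Rastogi and Vaish \cite{rv}.

\medskip
We remove the hypothesis on the strata from the theorem of \cite{dcm} and enlarge the class of maps. The place of the compactified coverings is taken by the intermediate extension $\IM(Z,N)$, in the sense of Wildeshaus, of a motive $N$ at the generic point of $Z$. Such an extension is not known to exist in general. When it exists, it depends only on $Z$ and $N$; see \S\ref{inter}.

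Say that $f$ is {\em $2$-small} if $\dim X\times_YX\le n+2$ and every component of dimension $n+2$ dominates $Y$. Every map with fibers of dimension at most two is $2$-small, and a $2$-small map may have fibers of any dimension. We write $\tw{a}$ for the twist by the $a$-th power of the Lefschetz motive.

\begin{tm}\label{main}
Let $f$ be projective and $2$-small, or proper and semismall. Then $f$ has a motivic decomposition, valid for all $\ell$ at once, of the form
$$
h(X/Y)=\bigoplus_{j,Z}M_{j,Z},\qquad M_{j,Z}=\IM(Z,N_{j,Z}).
$$
Each $N_{j,Z}$ is a twist of an Artin motive or of the $h^1$ of an abelian variety, with the possible exception of $N_{0,Y}$ when the generic fiber is a surface. The powers of a relatively ample class induce isomorphisms $M_{-i,Z}\tw{i}\simeq M_{i,Z}$ for $i\ge0$.
\end{tm}

This is a consequence of Theorem \ref{general}, which lifts the outer summands of (\ref{dt}) for an {\em arbitrary} projective map. The semismall case is made explicit in Theorem \ref{semismall}.

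We do not prove the conjecture in full. The first case beyond Theorem \ref{main}, a divisor in a fourfold contracted to a point, already contains the Lefschetz standard conjecture for threefolds; see \S\ref{limits}. We can nevertheless handle this case for the singularities of the minimal model program.

\begin{tm}\label{klt}
Let $(Y,\Theta)$ be a klt pair over an algebraically closed field of characteristic zero. Every projective resolution $f:X\to Y$ with fibers of dimension at most three has a motivic decomposition into intermediate extensions. In particular, the intersection complex of every klt fourfold is, up to shift, the realization of a Chow motive $\IM(Y,\one)$, which is independent of the resolution.
\end{tm}

Here transcendental motives of arbitrary surfaces occur among the summands. We do not need them to be finite dimensional.

\medskip
The proofs build on several earlier ideas. Summands are detected by the intersection forms of \cite{dcm2}, and the forms are inverted by means of Murre's Picard and Albanese motives \cite{mu}. The passage from a resolved fiber to curves by a weight argument appears in \cite{ms} for threefolds. Over $\comp$, Proposition 1.15 of \cite{ms} also yields the projectors whenever $\dim X\times_YX\le n+1$, by the argument given there for flat families of curves, so that case is implicit in their work. Gluing nilpotence statements along a stratification is the method of \cite{w2}. We apply it to morphisms which factor through curves, and so need no assumption on the motives of the fibers. For Theorem \ref{klt} we show that the order in which a minimal model program contracts the exceptional divisors makes the intersection form triangular on transcendental motives. This uses Mumford's numerical pull-back \cite{mum}.

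\section{Relative motives and the Decomposition Theorem}

The ground field $k$ is perfect, $\ell$ is any prime invertible in $k$, and cycles and motives have rational coefficients. The map $f:X\to Y$ is as in the first paragraph of the Introduction.

\subsection{Fibred products and the defect}

For a scheme point $y\in Y$ with closure $\overline y$ put
$$
c_y=n-\dim\overline y,\qquad d_y=\dim f^{-1}(y),\qquad r_y=2d_y-c_y .
$$
The {\em defect} of $f$ over a closed subset $Z$ is
$$
r(Z)=\max_{y\in Z}r_y=\dim\big(f^{-1}Z\times_Zf^{-1}Z\big)-n .
$$
At the generic point of $Y$ we have $r_y=d_y$. At any other point $d_y<c_y$, so
\begin{equation}\label{nongen}
r_y\le d_y-1 .
\end{equation}
The map is semismall if and only if $r(Y)=0$. It is $2$-small if and only if $r(Y)\le2$ and $r(Z)\le1$ for all closed $Z\ne Y$. By (\ref{nongen}) this holds if all fibers have dimension at most two.

\subsection{Motives over a base}

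We use constructible Beilinson motives and their six operations \cite{cd}. Thus $M\tw{a}=M(-a)[-2a]$ and $h(X/Y)=f_*\one_X$. The $\ell$-adic realization commutes with the six operations \cite[\S7.2]{cd2}. We denote by $\rho$ the realization in complexes of $\overline\rat_\ell$-sheaves on $Y_{\overline k}$.

The {\em Chow motives} over $Y$ are the summands of finite sums of motives $h(V/Y)\tw a$, with $V$ nonsingular and proper over $Y$. They form the heart of a weight structure \cite{he,bo}. We need the following facts.

\begin{itemize}
\item[(F1)] A morphism between the restrictions of two Chow motives to an open subset extends to $Y$ \cite[Theorem 1.7]{w1}.
\item[(F2)] Over a quasi-projective base, Chow motives form the category of \cite{ch}: morphisms are relative correspondences, composed by refined intersection. For proper schemes $F,F'$ over a perfect field, possibly singular,
$$\Hom\big(h(F),h(F')^\vee\tw m\big)=\CH_m(F\times F'),$$
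compatibly with proper push-forward. For both statements see \cite{jin}.
\item[(F3)] A morphism $M\to M'$ which vanishes off a closed subset $\kappa:Z\to Y$ is induced by a morphism $\kappa^*M\to\kappa^!M'$. This follows from the localization triangle.
\item[(F4)] The category of motives at the generic point of a variety is the colimit of the categories over its dense open subsets. It is unchanged by purely inseparable field extensions \cite[\S14.3]{cd}.
\end{itemize}

Let $y\in Y$, let $\kappa:Z=\overline y\to Y$ be the inclusion, and let $K$ be the perfect closure of $k(y)$. Write $M^*_y$ and $M^!_y$ for the restrictions of $\kappa^*M$ and $\kappa^!M$ to $\Spec K$, and $\iota:M^!_y\to M^*_y$ for the natural map. If $M$ vanishes off $Z$, then $\iota$ is an isomorphism and we write $M_y$.

To {\em shrink $Z$} will mean to delete from $Y$ a closed subset {\em of $Z$} not containing $y$. The remaining open set always contains $Y\setminus Z$. By (F4) and adjunction, a motive $N$ over $K$ and morphisms $M^*_y\to N\to M'^{\,!}_y$ spread out, after shrinking $Z$, to morphisms $M\to\N\to M'$ with $\N$ supported on $Z$.

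If $X=X'/G$, then $h(X/Y)$ is the $G$-invariant part of $h(X'/Y)$. So $M=h(X/Y)$ is always a Chow motive, with Verdier dual $M\tw{-n}$. Let $F=X\times_Y\Spec K$. Proper base change and duality give
\begin{equation}\label{stalks}
M^*_y=h(F),\qquad M^!_y\simeq h(F)^\vee\tw{c_y}.
\end{equation}

\subsection{The intersection form at a point}

Let $M$ be a direct summand of $h(X/Y)$. By \cite{bbd}, $\rho(M)[n]$ is the sum of its shifted perverse cohomology sheaves $P_j$, and these are semisimple. Let $P_{j,Z}\subseteq P_j$ be the sum of the simple constituents whose support is a component of $Z_{\overline k}$, and put $P=\bigoplus_jP_j$. If $M=h(X/Y)$ and $\eta$ is relatively ample, then $\eta^i:M\tw i\to M$ induces an isomorphism $P_{-i}\simeq P_i$. We omit Tate twists of sheaves, except when discussing weights.

A morphism $M\to M\tw i$ maps $P_{j,Z}$ to $P_{j-2i,Z}$, and this map is determined by its generic stalks. An endomorphism acting nilpotently on $P$ has nilpotent realization, since the perverse filtration is finite.

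For a motive over $K$ let $H^*$ denote its geometric $\ell$-adic cohomology. Put
$$
L_{j,y}=L_{j,y}(M)=\operatorname{Im}\big\{\iota:H^{c_y+j}(M^!_y)\to H^{c_y+j}(M^*_y)\big\}.
$$
We view it both as a quotient of the source and as a subspace of the target.

\begin{lm}\label{form}
The space $L_{j,y}$ is the generic stalk of $P_{j,\overline y}$, compatibly with morphisms between twisted summands of $h(X/Y)$.
\end{lm}
\pf Let $s=\dim\overline y$. A simple perverse sheaf whose support strictly contains a component of $\overline y$ has generic stalk along that component in degrees $<-s$, and generic costalk in degrees $>-s$. So it contributes zero to the map $\iota$ on cohomology. For $P_{j,\overline y}$ the map $\iota$ is the identity of the generic stalk, which lies in degree $n+j-s=c_y+j$. Therefore a morphism acts on the images of $\iota$ by its matrix entry between the corresponding summands of (\ref{dt}). This entry is its action on perverse cohomology. \fine

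\subsection{Motives of curve type}

Let $K$ be a perfect field. Let $\B_{2a}$ be the category of Artin motives over $K$ twisted by $\tw a$, and $\B_{2a+1}$ that of the motives $h^1(A)\tw a$, with $A$ an abelian variety. A motive is {\em of curve type} if it is a summand of a finite sum of objects of the categories $\B_m$. Twists of motives of smooth projective curves are of curve type.

\begin{lm}\label{curve}
Let $V,V'$ be smooth and projective over $K$.

\noindent{\rm i)} The category $\B_m$ is abelian semisimple and stable under $B\mapsto B^\vee\tw m$. Its objects have cohomology only in degree $m$, and $H^m$ is faithful and exact on it.

\noindent{\rm ii)} If $m\ge2\dim V-1$, then $h(V)$ has a summand in $\B_m$ with cohomology $H^m(V)$.

\noindent{\rm iii)} An endomorphism of a motive of curve type which is nilpotent on cohomology is nilpotent.

\noindent{\rm iv)} A morphism defined by a cycle of codimension at most one on each component of $V\times V'$ factors through a motive of curve type.
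\end{lm}
\pf For i) and ii) see \cite{mu} and \cite[\S\S3--4]{sc}. Part iii) is Kimura's nilpotence theorem \cite[Proposition 7.5]{ki}, since motives of curves are finite dimensional.

For iv) we may make a finite extension of $K$ and then take the trace. So assume that $V$ and $V'$ are geometrically connected and have rational points. The cycle is then a linear combination of exterior products and of pull-backs of a Poincar\'e class under product maps $V\times V'\to A\times A^\vee$. An exterior product factors through a twist of $\one$. The Poincar\'e class lies in $\CH^1(h^1(A)\otimes h^1(A^\vee))$, so it factors through a twist of $h^1(A^\vee)$. \fine

\section{Intermediate extensions and nilpotence}

We shall lift projectors as follows. If $(x^2-x)^s=0$ in a ring, then
\begin{equation}\label{lift}
\widetilde x=1-(1-x^s)^s
\end{equation}
is a projector. It is a polynomial in $x$ without constant term. A ring homomorphism which sends $x$ to a projector sends $\widetilde x$ to the same projector.

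\subsection{Intermediate extensions}\label{inter}

The following notion and lemma are due to Wildeshaus \cite{w2}.

\begin{defi}{\rm
Let $Z\subseteq Y$ be closed and irreducible, with generic point $z$. A Chow motive $\N$ over $Y$ which vanishes off $Z$ is an {\em intermediate extension} of $N=\N_z$ if every endomorphism of $\N$ vanishing at $z$ is nilpotent. We then write $\N=\IM(Z,N)$.}
\end{defi}

\begin{lm}\label{unique}
Two intermediate extensions of $N$ are isomorphic. If $\IM(Z,N_1\oplus N_2)$ exists, it is the sum of intermediate extensions of $N_1$ and $N_2$.
\end{lm}
\pf By (F4) and (F1), the identity of $N$ extends to morphisms in both directions. Both composites are unipotent, hence invertible. For the second statement extend the projector onto $N_1$ and apply (\ref{lift}). \fine

\subsection{Two local conditions}

Let $M$ be a summand of $h(X/Y)$, let $y\in Y$, $i\ge0$ and $m=c_y+i$. Consider the following conditions, both of which pass to direct summands.

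\begin{itemize}
\item[$(A_{i,y})$] Every morphism $M^*_y\to M^!_y\tw i$ factors through a motive of curve type.
\item[$(B_{i,y})$] There are $B,B'\in\B_m$ and morphisms $B'\to M^!_y\tw i$ and $M^*_y\to B$ such that, for all $\ell$, the map $H^m(B')\to L_{-i,y}$ is surjective and $L_{i,y}\to H^m(B)$ is injective.
\end{itemize}

Now take $M=h(X/Y)$. Let $g:W\to F$ be the disjoint union of smooth projective alterations \cite{dj} of the irreducible components of the fiber $F$ over $K$. By (\ref{stalks}), pull-back and its dual give morphisms
$$
g^*:M^*_y\to h(W),\qquad g_*:h(W)^\vee\tw m\to M^!_y\tw i .
$$

\begin{lm}\label{weights}
Every morphism $M^*_y\to M^!_y\tw i$ has the form $g_*\xi g^*$ with $\xi\in\CH_m(W\times W)$. In degree $m$, the map $g^*$ is injective on $L_{i,y}$ and $g_*$ maps onto $L_{-i,y}$.
\end{lm}
\pf The first statement follows from (F2), because $\CH_m(W\times W)\to\CH_m(F\times F)$ is surjective.

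For the second, descend the data to a finitely generated field and use Frobenius weights \cite{de}. The space $L_{j,y}$ is a subspace of $H^{c_y+j}(F)$, which has weights $\le c_y+j$. It is a quotient of $H_{c_y-j}(F)(-c_y)$, which has weights $\ge c_y+j$. Hence it is pure of weight $c_y+j$.

Complete $W\to F$ to a proper hypercovering by smooth projective varieties. Its spectral sequence shows that the kernel of $H^m(F)\to H^m(W)$ has weights $<m$. This kernel therefore meets $L_{i,y}$ in zero. Dually, the cokernel of $H_m(W)(-c_y)\to H_m(F)(-c_y)$ has weights $>c_y-i$, which gives the surjectivity. \fine

\begin{pr}\label{local}
If $i\ge0$ and $i\ge r_y-1$, then $h(X/Y)$ satisfies $(A_{i,y})$ and $(B_{i,y})$.
\end{pr}
\pf The hypothesis says that $m\ge2\dim W-1$. So the cycle $\xi$ of Lemma \ref{weights} has codimension at most one, and Lemma \ref{curve}.iv) gives $(A_{i,y})$. For $(B_{i,y})$ let $B$ be the summand of $h(W)$ given by Lemma \ref{curve}.ii), let $B'=B^\vee\tw m$, and use $g^*$ and $g_*$. \fine

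\begin{lm}\label{generic}
Let $M$ satisfy $(B_{i,y})$, and let $\lambda:M\tw i\to M$ induce an isomorphism $L_{-i,y}\simeq L_{i,y}$. There are $N\in\B_m$ and morphisms
$$
u:N\to M^!_y\tw i,\qquad v:M^*_y\to N,\qquad v\lambda\iota u=1_N ,
$$
which induce isomorphisms $H^m(N)\simeq L_{-i,y}$ and $L_{i,y}\simeq H^m(N)$.
\end{lm}
\pf Let $N$ be the image, in the semisimple category $\B_m$, of the composite
$$B'\to M^!_y\tw i\stackrel{\lambda\iota}{\longrightarrow}M^*_y\to B.$$
A section of $B'\to N$ and a retraction of $N\to B$ give $u$ and $v$ with $v\lambda\iota u=1$. By $(B_{i,y})$ and the exactness of $H^m$, we have $\dim H^m(N)=\dim L_{\pm i,y}$. The identity of $H^m(N)$ factors through $L_{-i,y}\simeq L_{i,y}$, so both induced maps are bijective. \fine

\subsection{A nilpotence lemma}

\begin{lm}\label{nil}
Let $Z\subseteq Y$ be closed and let $M$ satisfy $(A_{i,y})$ for all $y\in Z$. Let $\gamma:M\to M\tw i$ vanish off $Z$, and let $x=\alpha\gamma\beta$ be an endomorphism of a motive over $Y$. If $\rho(x)$ is nilpotent, then $x$ is nilpotent.
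\end{lm}
\pf Put $\delta=\beta\alpha:M\tw i\to M$. Nilpotence is invariant under cyclic permutation of a product, so we may assume that $x=\delta\gamma$. We use noetherian induction on $Z$. If $Z$ is empty, then $\gamma=0$.

Otherwise let $y$ be the generic point of a component of $Z$. By (F3), $(A_{i,y})$ and (F4), there is a closed subset $Z'\subset Z$, not containing $y$, such that over $Y\setminus Z'$
$$
\gamma=ba,\qquad a:M\to\mathcal C,\qquad b:\mathcal C\to M\tw i ,
$$
where $\mathcal C$ is supported on $\overline y$ and $\mathcal C_y$ is of curve type. The endomorphism $a\delta b$ of $\mathcal C$ has nilpotent realization. By Lemma \ref{curve}.iii), some power $(a\delta b)^s$ vanishes at $y$. After enlarging $Z'$ inside $Z\setminus\{y\}$, it vanishes over $Y\setminus Z'$.

Thus $\gamma'=\gamma(\delta\gamma)^s$, which equals $b(a\delta b)^sa$ over $Y\setminus Z'$, vanishes off $Z'$. By induction, $\delta\gamma'=x^{s+1}$ is nilpotent. \fine

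\section{The outer summands of a projective map}

The goal of this section is the following result, from which we deduce Theorem \ref{main}. Note that $P_{j,Z}=0$ for $|j|>r(Z)$, by Lemma \ref{form} and (\ref{stalks}).

\begin{tm}\label{general}
Let $f$ be projective with relatively ample class $\eta$, or proper and semismall with $\eta=0$. There are mutually orthogonal projectors $\pi_{j,Z}\in\CH_n(X\times_YX)$, almost all zero, indexed by the pairs with
$$|j|\ge r(Z)-1,$$
whose images $M_{j,Z}$ have the following properties.

\noindent{\rm i)} For every $\ell$, the projector $\pi_{j,Z}$ acts on $P$ as the projection onto $P_{j,Z}$.

\noindent{\rm ii)} $M_{j,Z}=\IM(Z,N_{j,Z})$ with $N_{j,Z}\in\B_{n-\dim Z+j}$.

\noindent{\rm iii)} For $i\ge0$, the class $\eta^i$ induces an isomorphism $M_{-i,Z}\tw i\simeq M_{i,Z}$.
\end{tm}

\subsection{Building the projectors}

We work with a summand of $h(X/Y)$, as this will be needed in \S\ref{kltsec}.

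\begin{pr}\label{abstract}
Let $M$ be a summand of $h(X/Y)$. For $i\ge0$ let $\lambda_i:M\tw i\to M$ induce $P_{-i}\simeq P_i$ for all $\ell$, with $\lambda_0=1$. Let $\Sigma$ be the set of pairs $(j,Z)$ such that $(A_{i,y})$ and $(B_{i,y})$ hold for all $i\ge|j|$ and all $y\in Z$.

There are mutually orthogonal projectors $\pi_{j,Z}\in\End(M)$, for $(j,Z)\in\Sigma$, almost all zero, which satisfy {\rm i), ii), iii)} with $\lambda_i$ in place of $\eta^i$. If $\Sigma$ contains all pairs, their sum is $1$.
\end{pr}
\pf {\em Step 1: inverting $\lambda_i$.} For $(i,Z)\in\Sigma$ with $i\ge0$ we construct a morphism
$$\gamma_{i,Z}:M\to M\tw i$$
which vanishes off $Z$, acts on $P_{i,Z}$ as the inverse of $\lambda_i:P_{-i,Z}\to P_{i,Z}$, and kills all other summands of $P$. The endomorphisms
$$
e_{i,Z}=\lambda_i\gamma_{i,Z},\qquad e_{-i,Z}=(\gamma_{i,Z}\lambda_i)\tw{-i}
$$
then act on $P$ as the projections onto $P_{i,Z}$ and $P_{-i,Z}$. We proceed by induction on $\dim Z$.

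Take $N,u,v$ from Lemma \ref{generic} at the generic point $z$ of $Z$. For all but finitely many pairs $N=0$, and then we put $\gamma_{i,Z}=0$. Otherwise shrink $Z$, spread out $uv$, and extend the result by (F1) to a morphism $\gamma:M\to M\tw i$ over $Y$. It vanishes off $Z$, so it kills $P_{j,Z'}$ for $Z'\not\subseteq Z$. By Lemma \ref{form} it inverts $\lambda_i$ on $P_{i,Z}$. It kills $P_{j,Z}$ for $j\ne i$, since $H^{c_z+j}(N)=0$.

It remains to correct $\gamma$ on the smaller supports. The pairs $(j,Z')$ with $Z'\subsetneq Z$ and $|j|\ge i$ lie in $\Sigma$. Summing over these pairs, put
$$
q=1-\sum e_{j,Z'},\qquad \gamma_{i,Z}=q\tw i\circ\gamma\circ q .
$$
The morphism $\gamma$ sends $P_{j,Z'}$ to $P_{j-2i,Z'}$, and one of $|j|$, $|j-2i|$ is at least $i$. So $\gamma_{i,Z}$ kills $P_{j,Z'}$ for all $j$ and all $Z'\subsetneq Z$. On the other summands it acts as $\gamma$ does.

\smallskip
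{\em Step 2: the projectors.} Put $\pi_{j,Z}=0$ if $P_{j,Z}=0$, and treat the remaining pairs one at a time. Let $p$ be $1$ minus the sum of the projectors already constructed, and let $x=p\,e_{j,Z}\,p$. Then $x$ acts on $P$ as the projection onto $P_{j,Z}$. The endomorphism $x^2-x$ kills $P$ and, up to a twist, factors through $\gamma_{|j|,Z}$. It is nilpotent by Lemma \ref{nil}.

Define $\pi_{j,Z}=\widetilde x$ by (\ref{lift}). This projector is orthogonal to the earlier ones and vanishes off $Z$. It satisfies i) for every $\ell$, because no choice depended on $\ell$. Up to a twist it factors through $\gamma_{|j|,Z}$, so Lemma \ref{nil} gives:
\begin{equation}\label{nilp}
\mbox{an endomorphism of $M_{j,Z}$ which kills $P_{j,Z}$ is nilpotent.}
\end{equation}

\smallskip
{\em Step 3: the summands.} An endomorphism of $M_{j,Z}$ vanishing at $z$ kills $P_{j,Z}$. So $M_{j,Z}$ is an intermediate extension, by (\ref{nilp}). The morphisms between $M_{-i,Z}\tw i$ and $M_{i,Z}$ induced by $\lambda_i$ and $\gamma_{i,Z}$ are mutually inverse on perverse cohomology. Their composites are unipotent by (\ref{nilp}), which proves iii).

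Let $a=\pi_{i,Z}\lambda_i\iota u:N\to(M_{i,Z})_z$, and let $b:(M_{i,Z})_z\to N$ be the restriction of $v$. These maps are mutually inverse on cohomology, so $ba=1$ by Lemma \ref{curve}.i). The projector $1-ab$ extends to an endomorphism of $M_{i,Z}$ which kills $P_{i,Z}$. By (\ref{nilp}) it is nilpotent, hence zero. Thus $N_{i,Z}\simeq N$ and $N_{-i,Z}\simeq N\tw{-i}$, which proves ii).

If $\Sigma$ contains all pairs, the projector $1-\sum\pi_{j,Z}$ kills $P$. It is zero by Lemma \ref{nil}, applied with $i=0$ and $Z=Y$. \fine

\subsection{Proofs of Theorems \ref{general} and \ref{main}}

For Theorem \ref{general}, apply Proposition \ref{abstract} to $M=h(X/Y)$, with $\lambda_0=1$ and $\lambda_i=\eta^i$ for $i>0$. By Proposition \ref{local}, the set $\Sigma$ contains every pair with $|j|\ge r(Z)-1$. \fine

Now let $f$ be as in Theorem \ref{main}. If $r(Y)\le1$, then $\Sigma$ contains all pairs and we are done. Otherwise $r(Y)=2$, the generic fiber is a surface, and Theorem \ref{general} covers every pair except $(0,Y)$. Let $M_{0,Y}$ be the complement of the other summands. Its perverse cohomology is $P_{0,Y}$.

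Let $x$ be an endomorphism of $M_{0,Y}$ which vanishes at the generic point. It kills $P_{0,Y}$, and by (F4) it vanishes off a closed subset $Z\ne Y$. Since $r(Z)\le1$, Proposition \ref{local} and Lemma \ref{nil} show that $x$ is nilpotent. So $M_{0,Y}$ is also an intermediate extension. \fine

\begin{rmk}{\rm
The proof computes $N_{i,Z}$. Let $W$ be the altered fiber over the generic point of $Z$ and $m=n-\dim Z+i$, with $i\ge0$. Then $N_{i,Z}$ is the image of the form $g^*\eta^i\iota g_*$ in degree $m$. For $m=2\dim W$ this is a matrix of intersection numbers indexed by the top-dimensional components. For $m=2\dim W-1$ it is a homomorphism, up to isogeny, between their Picard and Albanese varieties.}
\end{rmk}

\section{A strengthening for klt singularities}\label{kltsec}

In this section $f$ is as in Theorem \ref{klt}. By (\ref{nongen}), $r_y\le1$ except at points $z$ with $d_z=3$ and $c_z=4$. We call these points {\em critical}. They are generic points of images of exceptional divisors, so there are finitely many, and none is a specialization of another. Proposition \ref{local} covers all $(i,y)$ except the pairs $(0,z)$ with $z$ critical.

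\subsection{Surfaces and uniruled threefolds}

Let $S$ be a smooth projective surface over a field $K$ of characteristic zero. By \cite{kmp}, $h(S)$ is the sum of a motive of curve type and the {\em transcendental motive} $t=t(S)$. The latter has cohomology only in degree $2$, satisfies $t^\vee\simeq t\tw{-2}$, and has $\CH^0=\CH^1=0$ over every extension of $K$. For $V$ smooth and projective, localization on $V$ then gives $\CH^a(t\otimes h(V))=0$ for $a\le1$. Consequently
\begin{equation}\label{vanish}
\Hom(t,h(V)\tw b)=0\ \mbox{ if }b\ge1,\qquad \Hom(h(V),t)=0\ \mbox{ if }\dim V\le1 .
\end{equation}

The next lemma is an instance of the method of Bloch and Srinivas \cite{bs}; compare Vial \cite{vi}.

\begin{lm}\label{uniruled}
Let $\phi:V\to S$ be a surjective map of irreducible smooth projective $K$-varieties with rationally connected general fiber, where $\dim V=3$ and $\dim S=s\le2$. Then
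$$h(V)\simeq h(S)\oplus h(S)\tw{3-s}\oplus R,$$
where $R$ is of curve type and the second projection is $\phi_*$.
\end{lm}
\pf Choose $\omega\in\CH^{3-s}(V)$ of degree one on the general fiber. Since $\phi_*\phi^*=0$ and $\phi_*\omega\phi^*=1$, the composite of $(\phi^*,\omega\phi^*)$ with $(\phi_*\omega,\phi_*)$ is triangular and unipotent. This splits off the first two summands. The projector $q$ onto the complement $R$ satisfies $\phi_*q=0$ and $q\phi^*=0$.

The map $\phi_*$ is injective on zero-cycles over every extension of $K$. Indeed, zero-cycles can be moved into rationally connected fibers, so $\omega\phi^*\phi_*$ acts on them as the identity. Hence $q$ and its transpose kill the generic point of $V$. So $q$ has representatives supported on $D\times V$ and on $V\times D'$, for some divisors $D,D'$. After resolving these, $q=q\circ q$ factors through a morphism $h(\widetilde D)\to h(\widetilde D')\tw1$. This is a divisor class on $\widetilde D\times\widetilde D'$, and Lemma \ref{curve}.iv) applies. \fine

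\subsection{The intersection form at a critical point}

Fix a critical point $z$, with closure $Z$ and residue field $K$, and put $M=h(X/Y)$. The aim of this subsection is the following local statement.

\begin{pr}\label{critical}
Near $z$ there is a decomposition $M=\N\oplus M''$ such that $\N$ is supported on $Z$, the motive $\N_z$ has cohomology only in degree $4$, and $M''$ satisfies $(A_{0,z})$ and $L_{0,z}(M'')=0$.
\end{pr}

We may assume that $Y$ is affine. The bound on the fibers away from $z$ will not be used. {\em Suppose first that $f$ is a log resolution of $(Y,\Theta)$.}

Let $\Theta_X$ be the sum of the strict transform of $\Theta$ and all the exceptional divisors $E_a$. Over $Y$, the divisor $K_X+\Theta_X$ is $\rat$-linearly equivalent to $E=\sum\alpha_aE_a$, with all $\alpha_a>0$. For small $\varepsilon>0$ the pair $(X,\Theta_X-\varepsilon E)$ is klt, with log canonical class $(1-\varepsilon)E$. By \cite[Corollary 1.4.2]{bchm} there is a terminating minimal model program for it over $Y$. This is also a program for the dlt pair $(X,\Theta_X)$. By the negativity lemma \cite[3.39]{km} it contracts every $E_a$.

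Number the $E_a$ in the order in which they are contracted. Let $X_a$ be the model obtained just after contracting $E_a$, and let $Q_a\subset X_a$ be the image of $E_a$. The variety $X_a$ has rational singularities \cite[5.22]{km}. Just before its contraction, the transform of $E_a$ is a boundary component of coefficient one of a $\rat$-factorial dlt pair whose log canonical class is anti-ample over $X_a$. Decrease the other coefficients slightly and apply adjunction. This shows that the general fiber of the transform over $Q_a$ is a klt log Fano variety. It is therefore rationally connected \cite{zh}.

The three-dimensional components of $F=f^{-1}(z)$ are the generic fibers $E_{a,K}$ of the divisors with $f(E_a)=Z$. For each of them choose smooth projective birational models $W_a\to E_{a,K}$ and $S_a\to Q_{a,K}$ with an induced morphism $\phi_a:W_a\to S_a$. Form $g:W\to F$ from the $W_a$ and resolutions of the other components. Let $I$ be the set of these indices $a$ with $\dim S_a=2$. By Lemma \ref{uniruled},
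\begin{equation}\label{hW}
h(W)=T\tw1\oplus T'\oplus C,\qquad T=\bigoplus_{a\in I}t(S_a),
\end{equation}
where $T'$ is a sum of transcendental motives of surfaces and $C$ is of curve type. Let $v:M^*_z\to T\tw1$ be the first component of $g^*$. Its $a$-th entry is restriction to $W_a$, followed by $\phi_{a*}$ and the projection onto $t(S_a)\tw1$.

\begin{lm}\label{triangular}
There is a morphism $u:T\tw1\to M^!_z$ with $v\iota u=1$.
\end{lm}
\pf Let $\mu:\widehat X\to X$ be a projective birational map from a nonsingular variety which dominates all the $X_a$. Write $\widehat E_a$ for the strict transform of $E_a$. Fix $a\in I$. The generic point $s$ of $Q_a$ has codimension two in $X_a$ and residue field $\Omega=K(S_a)$.

Over the local ring of $s$, the map $\widehat X\to X_a$ resolves a two-dimensional rational singularity. Its exceptional curves are the fibers $G_s$ of the prime divisors $G\subset\widehat X$ with image $Q_a$, and $\widehat E_a$ is one of these divisors. Their intersection matrix is negative definite \cite{mum,li}. Rationality gives $H^1(G_s,\mathcal O)=0$, so the degree map $\CH_0(G_s)\to\rat$ is bijective. Hence there is a rational combination $\zeta$ of the curves $G_s$ such that
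$$
\deg(\zeta\cdot\widehat E_a)=1,\qquad \zeta\cdot G=0\ \mbox{ in }\CH_0(G_s)\ \mbox{ for }G\ne\widehat E_a .
$$
View $\zeta$ as a one-cycle on $\widehat X\times_Y\Spec\Omega$. Then $\mu_*\zeta$ is a one-cycle on $F_\Omega$. Its closure in $S_a\times F$ defines a morphism $u_a:h(S_a)\tw1\to M^!_z$.

For $b\in I$ consider the correspondence $\theta_{ba}=\phi_{b*}g^*\iota u_a$ from $S_a$ to $S_b$. After spreading out over $Z$, (F2) computes its value on the generic point of $S_a$. This value is the image of the zero-cycle
$$\mu_*\zeta\cdot E_b=\mu_*(\zeta\cdot\mu^*E_b)$$
under $\CH_0(E_{b,\Omega})\simeq\CH_0(W_{b,\Omega})\to\CH_0(S_{b,\Omega})$.

Suppose that $b\le a$. The divisor $\mu^*E_b$ is the sum of $\widehat E_b$ and $\mu$-exceptional divisors. All of these are exceptional over $X_a$, because $X\dashrightarrow X_a$ contracts $E_b$ and extracts no divisor. So each of them either has image $Q_a$ or is disjoint from the fiber over $s$. For $b<a$ we conclude that the zero-cycle is rationally trivial. For $b=a$ it comes from the class of degree one on $(\widehat E_a)_s$. This class can be supported in any dense open subset of that curve, so its image in $\CH_0(S_{a,\Omega})$ is the generic point of $S_a$.

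Thus, for $b\le a$, the class $\theta_{ba}-\delta_{ab}\Delta_{S_a}$ is supported over a curve in $S_a$. By the second vanishing in (\ref{vanish}) it induces zero from $t(S_a)$ to $t(S_b)$. So the $u_a$ define $u':T\tw1\to M^!_z$ such that $v\iota u'$ is triangular with identities on the diagonal. Take $u=u'(v\iota u')^{-1}$. \fine

\noindent{\em Proof of Proposition \ref{critical}.} We first finish the case of a log resolution. By Lemma \ref{triangular}, near $z$ we have $M=\mathcal T\oplus M_1$, where $\mathcal T$ is supported on $Z$, $\mathcal T_z=T\tw1$, and $v$ vanishes on $(M_1)^*_z$. So $g^*$ maps $(M_1)^*_z$ into $T'\oplus C$.

We have $\Hom(T',h(W)^\vee\tw4)=0$ by (\ref{vanish}), since $\dim W\le3$. By Lemma \ref{weights}, every morphism $(M_1)^*_z\to(M_1)^!_z$ therefore factors through $C$. This is $(A_{0,z})$ for $M_1$.

Choose $B\in\B_4$ and a morphism $C\to B$ which is injective on $H^4$. Since $H^4(T')=0$, Lemma \ref{weights} shows that $L_{0,z}(M_1)$ injects into $H^4(B)$. By the same lemma, it is a quotient of the degree $4$ cohomology of
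$$h(W)^\vee\tw4\simeq T\tw1\oplus T'\tw2\oplus C^\vee\tw4 .$$
The first summand maps to zero in it, because $\Hom(T\tw1,B)=0$ by (\ref{vanish}). The second has no $H^4$. Hence $H^4(B^\vee\tw4)$ maps onto $L_{0,z}(M_1)$, and $M_1$ satisfies $(B_{0,z})$. Lemma \ref{generic}, with $\lambda=1$, now splits off from $M_1$ a summand supported on $Z$ which carries exactly $L_{0,z}(M_1)$. Let $\N$ be its sum with $\mathcal T$.

\smallskip
Now let $f$ be arbitrary. Choose a log resolution $X'\to Y$ which factors through $X$. Then $M$ is the image of a projector $e$ of $M_0=h(X'/Y)$. Near $z$ write $M_0=\N_0\oplus M_0''$ by the case just proved, and write $e=(e_{\alpha\beta})$ as a $2\times2$ matrix.

The endomorphism $e_{11}-e_{11}^2=e_{12}e_{21}$ of $(\N_0)_z$ is zero on cohomology, since $L_{0,z}(M_0'')=0$. Its square factors through a motive of curve type, by $(A_{0,z})$ applied to $e_{21}e_{12}$. So it is nilpotent, by Lemma \ref{curve}.iii). By (\ref{lift}), near $z$ there is an $e_{11}$-stable decomposition $\N_0=\N\oplus\N'$ with $e_{11}$ invertible on $\N$ and nilpotent on $\N'$.

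Let $\sigma\in\End(M_0)$ be $e_{11}^{-1}$ on $\N$ and zero on $\N'\oplus M_0''$. Then $\sigma e\sigma=\sigma$, so $e\sigma e$ is a projector onto a summand of $M$ isomorphic to $\N$. Let $M''$ be the image of $e-e\sigma e$. The upper left entry $e_{11}-e_{11}\sigma e_{11}$ of this projector is nilpotent. Hence $M''\to\N_0\to M''$ is nilpotent, and so $M''\to M_0''\to M''$ is invertible. Thus $M''$ is a summand of $M''_0$ and inherits both required properties. \fine

\subsection{Proof of Theorem \ref{klt}}

We construct orthogonal projectors $\tau_Z$ of $M=h(X/Y)$, one critical point $z$ at a time, with $Z=\overline z$. Every closed $Z'\subsetneq Z$ has $r(Z')\le1$.

Proposition \ref{critical} gives morphisms $M^*_z\to\N_z\to M^!_z$. After shrinking $Z$, they spread out to a projector of $M$. Extend it by (F1) to $\gamma\in\End(M)$, which vanishes off $Z$. Let $q=1-\sum\pi_{j,Z'}$, the sum being over all $j$ and all $Z'\subsetneq Z$; these projectors exist by Theorem \ref{general}. Let $p$ be $1$ minus the sum of the $\tau$'s already constructed. Put $x=pq\gamma qp$.

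Then $x$ acts on $P$ as the projection onto $P_{0,Z}$. Shrink $Z$ so as to remove the supports $Z'$ and the intersections with the closures of the other critical points. Then $x$ coincides with the projector $\gamma$. So $x^2-x$ vanishes off a proper closed subset of $Z$, and it is nilpotent by Lemma \ref{nil}. Put $\tau_Z=\widetilde x$. An endomorphism of its image which vanishes at $z$ is nilpotent, by the same lemma. So this image is an intermediate extension, and we take it as $M_{0,Z}$.

Let $M'$ be the image of $1-\sum\tau_Z$. At a critical point $z$ it satisfies $(A_{0,z})$ by Proposition \ref{critical}, and $(B_{0,z})$ with $B=B'=0$. It inherits all the other conditions $(A_{i,y})$ and $(B_{i,y})$ from $M$. For $i>0$ the morphism $M'\tw i\to M'$ induced by $\eta^i$ gives $P_{-i}\simeq P_i$, since only $P_0$ has changed. Proposition \ref{abstract} now decomposes $M'$ completely.

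The summand $M_{0,Y}$ is $\IM(Y,\one)$, and its realization is $IC_Y[-n]$. It is independent of $f$ by Lemma \ref{unique}. Finally, every resolution of a fourfold has fibers of dimension at most three. \fine

\section{Applications of Theorems \ref{main} and \ref{general}}

\subsection{Semismall maps with arbitrary strata}

Let $f$ be proper and semismall. The points $z$ with $r_z=0$ are the generic points of the relevant strata. For such a point let $\Pi_z$ be the finite \'etale scheme over $K$ whose geometric points are the $d_z$-dimensional components of the geometric fiber.

\begin{tm}\label{semismall}
For every $z$ with $r_z=0$ the intermediate extension $I_z=\IM(\overline z,h(\Pi_z))$ exists, and
$$
h(X/Y)\simeq\bigoplus_{r_z=0}I_z\tw{d_z}.
$$
\end{tm}
\pf Here $P_j=0$ for $j\ne0$. As Borho and MacPherson observed \cite{bm}, summands with support larger than $\overline y$ do not contribute to $H^{c_y}(F)$. So $L_{0,y}=H^{c_y}(F)$. This vanishes unless $r_y=0$, and then it is the twisted permutation representation on the components of dimension $d_y$. An Artin motive is determined by its $\ell$-adic Galois representation. Hence $N_{0,\overline z}\simeq h(\Pi_z)\tw{d_z}$, and Theorem \ref{main} applies. \fine

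Each $I_z$ depends only on the closure of the stratum and its covering. If $X$ is projective, pushing forward to $\Spec k$ decomposes the Chow motive of $X$, and hence its Chow groups. The summand given by $I_z$ realizes the intersection cohomology of the normalization of $\overline z$ in the covering.

\begin{rmk}{\rm
Suppose, as in \cite{dcm}, that the covering extends to a small proper map $\overline Z\to\overline z$ from a disjoint union of quotient varieties. Theorem \ref{semismall} for this map and Lemma \ref{unique} give $I_z\simeq h(\overline Z/Y)$. This recovers the formula of \cite[\S4]{dcm}. If $\overline Z\to\overline z$ is only semismall, $I_z$ is the summand of $h(\overline Z/Y)$ with dense support, as in \cite[\S5]{dcm}.}
\end{rmk}

\subsection{Intersection motives in any dimension}

\begin{cor}
Suppose that $Y$ admits a generically finite projective surjection from a nonsingular variety with $r(Y)\le1$, for instance one with fibers of dimension at most two. Then $\IM(Y,\one)$ exists, and its realization is $IC_Y[-\dim Y]$ for every $\ell$.
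\end{cor}
\pf The motive $\one$ is a summand of the Artin motive $N_{0,Y}$. Apply Theorem \ref{main} and Lemma \ref{unique}. \fine

By \cite{dj}, the hypothesis holds for every threefold over a perfect field.

\subsection{Maps of defect two and the standard conjectures}\label{limits}

\begin{cor}\label{two}
Let $f$ be projective with $\dim X\times_YX\le n+2$. Then $h(X/Y)=\bigoplus_{j=-2}^2M_j$, where $M_j$ has realization $P_j[-n-j]$ and $M_{-i}\tw i\simeq M_i$. This applies to every projective map from a nonsingular fourfold with image of dimension at least two.
\end{cor}
\pf Theorem \ref{general} covers all pairs with $j\ne0$. Put $M_j=\bigoplus_ZM_{j,Z}$ for $j\ne0$, and let $M_0$ be the complement. The last statement follows from (\ref{nongen}). \fine

Relaxing either numerical hypothesis by one step would settle a problem which, to our knowledge, is open. Corollary \ref{two} with $n+3$ in place of $n+2$, for $Y$ a point, would give a Chow--K\"unneth decomposition for every threefold. Dropping the dominance condition in Theorem \ref{main} meets the following obstruction, noted in the introduction of \cite{ch}.

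\begin{pr}
If every projective birational map from a nonsingular complex fourfold has a motivic decomposition, then the Lefschetz standard conjecture holds for all smooth projective complex threefolds.
\end{pr}
\pf Let $H$ be very ample on the threefold $V$. Let $X$ be the total space of $H^{-1}$, and let $f$ contract the zero section to a point $o$. Then $X\times_YX=\Delta_X\cup(V\times V)$ has dimension $n+2$. In degree $4$, the map $\iota$ at $o$ is $-H:H^2(V)\to H^4(V)$. So $L_{0,o}=H^4(V)$ by the Hard Lefschetz theorem.

The projector $\pi_{0,\{o\}}$ kills $P_{0,Y}$, so it is represented by a cycle $\xi$ on $V\times V$. It acts on $H^4(V)$ as $-H\circ\xi_*$, and this action is the identity. Thus the inverse of $H:H^2(V)\to H^4(V)$ is algebraic. In the other degrees the conjecture is known for threefolds. \fine

\end{document}
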